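# Hyperbolic calorons from one fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sibner, Sibner and Yang proved that $\mathbb H^3\times S^1$ carries a $2N$-parameter family of calorons of charge $N$, for every curvature and period, by solving a singular elliptic equation with $N$ prescribed vortices. We give a short proof that uses no elliptic theory. One application of Brouwer's theorem to trigonometric polynomials produces a finite Blaschke product, and the caloron is given by a formula in that product. We also settle the two questions left open in the original paper: the vortex solution is unique, and it has a limit at infinity.

## 1. The theorem

### Setting

Fix $S,\beta>0$. Give $M=\mathbb H^3\times(\mathbb R/\beta\mathbb Z)$ the metric
$$dt^2+dr^2+\Xi^2d\Omega^2,\qquad \Xi=\tfrac S2\sinh\tfrac{2r}S,$$
and the orientation $dt\wedge dr\wedge\omega$, where $\omega$ is the area form of $S^2$. The action and charge of an $SU(2)$ connection $A$ are
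$$\mathcal S(A)=-\frac14\int_M\operatorname{Tr}(F_A\wedge *F_A),\qquad Q(A)=-\frac1{8\pi^2}\int_M\operatorname{Tr}(F_A\wedge F_A).$$
Thus $\mathcal S\ge2\pi^2|Q|$, and $\mathcal S=2\pi^2Q$ if $A$ is self-dual. This is the normalization of Harland [3]. It is also the one used in the reduced action and the theorem of [8], although the factor $\frac14$ is omitted from the four-dimensional formula there.

We recall Witten's reduction [10], as adapted in [3, §3.2]. Let $\mathcal M=(0,\infty)\times(\mathbb R/\beta\mathbb Z)$, with $z=r+it$ and $\Delta=\partial_r^2+\partial_t^2$. For a complex function $\phi$ and a real one-form $a$ on $\mathcal M$, put
$$D\phi=d\phi+ia\phi,\qquad F=\partial_ta_r-\partial_ra_t .$$
For $n\in S^2$ let $q=\sum n_je_j$, where $e_j=-i\sigma_j$ and the $\sigma_j$ are the Pauli matrices. A hat means that $i$ is replaced by $-q$. The connection
$$A=-\tfrac12\big(qa+\hat\phi\,dq+q\,dq\big)\tag{1}$$
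on $\{r>0\}$ has curvature
$$F_A=-\tfrac12\Big(qF\,dt\wedge dr+q(1-|\phi|^2)\,\omega+\widehat{D\phi}\wedge dq\Big).\tag{2}$$
It is self-dual when the *vortex equations*
$$D_r\phi+iD_t\phi=0,\qquad \Xi^2F=1-|\phi|^2\tag{3}$$
hold. With $|D\phi|^2=|D_r\phi|^2+|D_t\phi|^2$, its action is
$$\mathcal S(A)=\frac\pi2\int_{\mathcal M}\Big(\Xi^2F^2+\Xi^{-2}(1-|\phi|^2)^2+2|D\phi|^2\Big)\,dr\,dt.\tag{4}$$
These standard formulas are also the starting point of [8]. The appendix checks them in our conventions.

**Theorem** (Sibner–Sibner–Yang [8, Theorem 2.1]). *Let $S,\beta>0$ and $N\ge1$, and let $p_1,\dots,p_N\in\mathcal M$ be arbitrary points, not necessarily distinct. There is a smooth solution of (3), with flux $\int_{\mathcal M}F=2\pi N$, for which the zeros of $\phi$, counted with multiplicity, are exactly the $p_j$. The connection (1) extends to a smooth self-dual connection on all of $M$, and*
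$$Q(A)=N,\qquad \mathcal S(A)=2\pi^2N.$$
*Different unordered $N$-tuples give gauge-inequivalent connections, so these calorons form a $2N$-parameter family.*

### Earlier work

Witten [10] solved the analogous equations on the half-plane using finite Blaschke products. Garland and Murray [2] obtained hyperbolic calorons of special periods from Euclidean instantons. Harland [3] expressed local solutions of (3) through a holomorphic function and found the charge-one calorons for all $S$ and $\beta$. He also proposed an exponential times a Blaschke product for higher charge on $\mathbb H^3\times\mathbb R$, without proving that the action is finite. Our formula (8) is his, with $N$ periodic Blaschke factors in place of one. Related explicit vortices appear in [1, 6].

The only proof of the full theorem that I know is that of [8]. It constructs a subsolution as a limit of minimizers of truncated variational problems, using Hardy's inequality and comparison functions. It then applies the sub- and supersolution method. Finally it derives gradient estimates at both ends of $\mathcal M$ from elliptic $L^p$ and $L^2$ theory and further comparison arguments. This takes eight lemmas. The authors set the explicit approach aside because of the periodicity, the boundary behaviour and the need to prescribe the vortices.

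### What is new

The new ingredient is the lemma of §2, which places the zeros of the explicit solution at arbitrary points. Its proof needs only Brouwer's fixed point theorem and the factorization of a nonnegative trigonometric polynomial. A reflection symmetry then replaces the estimates at $r=0$. The same symmetry gives smoothness of $A$ across $r=0$, which is not checked in [8]. The proof of the theorem (§§2–3) uses no function spaces, approximation scheme, maximum principle or regularity theory.

For integer $\alpha$, the lemma follows from Heins's theorem on Blaschke products with prescribed critical points [4]. That theorem has proofs by open-and-closed or invariance-of-domain arguments [4, 11], by elliptic equations [5], and by electrostatics [7]; the last paper also relates it to the cone of positive polynomials. We need every real $\alpha>0$, and we use none of these results. Our argument is modelled on the familiar fact that a face-preserving self-map of a simplex is onto.

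## 2. A lemma on Blaschke products

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle.

**Lemma.** *Let $\alpha>0$ and $w\in\mathbb D^N$. There are $b\in\mathbb D^N$ and $m>0$ such that $B(\zeta)=\prod_{j}\frac{\zeta-b_j}{1-\bar b_j\zeta}$ satisfies*
$$\psi:=B+\frac{\zeta B'}{\alpha}=m\prod_{j=1}^N\frac{(\zeta-w_j)(1-\bar w_j\zeta)}{(1-\bar b_j\zeta)^2}.\tag{5}$$
*In particular, the zeros of $\psi$ in $\overline{\mathbb D}$ are exactly $w_1,\dots,w_N$.*

**Proof.** For $b\in\overline{\mathbb D}^N$ define two nonnegative trigonometric polynomials on $\mathbb T$:
$$P_b=\prod_j|\zeta-b_j|^2,\qquad T_b=P_b+\frac1\alpha\sum_j(1-|b_j|^2)\prod_{k\ne j}|\zeta-b_k|^2 .$$
If $\zeta=b_l\in\mathbb T$, every term of $T_b$ vanishes at $\zeta$. Hence
$$T_b(\zeta)>0\ \Longrightarrow\ P_b(\zeta)>0.\tag{6}$$
On $\mathbb T$ we have $(\zeta-c)(1-\bar c\zeta)=\zeta|\zeta-c|^2$. For $b\in\mathbb D^N$, logarithmic differentiation therefore gives
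$$\frac\psi B=1+\frac1\alpha\sum_j\frac{1-|b_j|^2}{|\zeta-b_j|^2}=\frac{T_b}{P_b}\quad\text{on }\mathbb T.\tag{7}$$
So (5) holds on $\mathbb T$, and hence identically, as soon as $T_b=mP_w$. We now solve this equation.

Let $K$ be the set of nonnegative trigonometric polynomials of degree at most $N$ and mean $1$. It is convex and finite-dimensional. It is compact because all Fourier coefficients of its elements have modulus at most $1$. Write $[P]$ for $P$ divided by its mean.

By the Fejér–Riesz factorization [9, §1.2], every $k\in K$ equals $[P_b]$ for some $b\in\overline{\mathbb D}^N$, unique up to order. Explicitly, the $b_j$ are the roots of the polynomial $\zeta^Nk(\zeta)$ in $\mathbb D$, together with its roots on $\mathbb T$ taken with half their multiplicity. The map $b\mapsto[P_b]$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So every continuous symmetric function of $b$ is a continuous function on $K$.

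Since $P_w>0$, we can therefore define a continuous map $K\to K$ by
$$[P_b]\longmapsto\big[P_b+m(b)P_w-T_b\big],\qquad m(b)=\max_{\mathbb T}\frac{T_b}{P_w}>0.$$
It takes values in $K$ because $m(b)P_w-T_b\ge0$. By Brouwer's theorem it has a fixed point $[P_b]$. With $m=m(b)$, this means that
$$mP_w-T_b=\lambda P_b\quad\text{for some }\lambda\in\mathbb R.$$
Evaluate at a point where $T_b/P_w$ is maximal. There the left side vanishes and $T_b>0$, so $P_b>0$ by (6). Hence $\lambda=0$ and $T_b=mP_w$.

Finally, $T_b$ is now positive on all of $\mathbb T$. By (6) so is $P_b$, and thus $b\in\mathbb D^N$. ∎

## 3. Proof of the theorem

Multiplying $r,t,S,\beta$ by a common constant preserves self-duality, action and charge. So assume $\beta=2\pi$, and put $\alpha=2/S$, so that $\Xi=\alpha^{-1}\sinh\alpha r$. The coordinate $\zeta=e^{-z}$ identifies $\mathcal M$ with $\mathbb D\setminus\{0\}$. Take $B$ and $\psi$ from the lemma, with $w_j=e^{-p_j}$.

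### Step 1. The solution

Define
$$f=e^{-\alpha z}B(e^{-z}),\qquad h=\frac{1-|f|^2}{1-e^{-2\alpha r}},\qquad \phi=\frac{\psi(e^{-z})}h,\qquad a=\frac{h_t\,dr-h_r\,dt}h.\tag{8}$$
The function $f$ need not be periodic in $t$, but $|f|$ is, and $|f|<1$ for $r>0$. So $h>0$, and $\phi$ and $a$ are real-analytic on $\mathcal M$. By the lemma, the zeros of $\phi$ are exactly the $p_j$, with the right multiplicities.

The first equation in (3) holds because $\psi$ is holomorphic and $i(a_r+ia_t)=(h_r+ih_t)/h$.

For the second, note that $f'=-\alpha e^{-\alpha z}\psi$, so
$$|\phi|=\frac{2\Xi\,|f'|}{1-|f|^2}.\tag{9}$$
Every holomorphic $g$ with $|g|<1$ satisfies $\Delta\log(1-|g|^2)=-4|g'|^2/(1-|g|^2)^2$. Applying this to $g=e^{-\alpha z}$ and to $g=f$ gives
$$F=\Delta\log h=\frac1{\Xi^2}-\frac{|\phi|^2}{\Xi^2}.$$
This proves (3). Moreover, $u=\log|\phi|^2=\log|\psi|^2-2\log h$ satisfies
$$\Delta u=4\pi\sum_j\delta_{p_j}-2F.\tag{10}$$

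### Step 2. The two ends

We have $h=1+(1-|B|^2)/(e^{2\alpha r}-1)$. Also $B$ and $\psi$ are holomorphic at $\zeta=0$, and $B(0)=\psi(0)\ne0$ because no $w_j$ is zero. Hence, uniformly in $t$,
$$u\to\log|B(0)|^2\quad\text{and}\quad\nabla u\to0\qquad\text{as }r\to\infty.\tag{11}$$

Near $r=0$, the function $f$ is holomorphic and has no zeros. On $r=0$ we have $|f|=|B|=1$, and (7) gives $-f'/f=\alpha\psi/B=\alpha|\psi|$. So the numerator and denominator of $h$ both vanish on $r=0$, with $r$-derivatives $2\alpha|\psi|$ and $2\alpha$. It follows that $h$ extends real-analytically across $r=0$, with value $|\psi|>0$ there. Thus $\phi$ and $a$ extend too, and $|\phi|=1$ on $r=0$.

Write (9) as
$$|\phi|=\frac{2\Xi\,|f'/f|}{|f|^{-1}-|f|}.$$
The identity $B(1/\bar\zeta)=1/\overline{B(\zeta)}$ gives $f(-\bar z)=1/\overline{f(z)}$. So $|f'/f|$ is even in $r$, while $\Xi$ and the denominator are odd. We conclude:
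$$\text{near } r=0,\ u\text{ is real-analytic and even in }r,\text{ and }u(0,t)=0.\tag{12}$$

### Step 3. Flux, action and charge

By (11) and (12), both $u_r$ and $(e^u)_r$ tend to zero at both ends of $\mathcal M$. The function $F$ is integrable, since it is smooth up to $r=0$ and is $O(\Xi^{-2})$ at infinity. Integrating (10) gives
$$\int_{\mathcal M}F\,dr\,dt=2\pi N.$$

Equations (3) and (4) are invariant under $(\phi,a)\mapsto(\gamma\phi,\ a+i\,d\gamma/\gamma)$ when $|\gamma|=1$. Away from the $p_j$ we may take $\gamma=i|\phi|/\phi$. In that gauge, the first equation in (3) shows that
$$\phi=ie^{u/2},\qquad a=\tfrac12(u_r\,dt-u_t\,dr).\tag{13}$$
Hence, using (10),
$$2|D\phi|^2=e^u|\nabla u|^2=\Delta e^u+2Fe^u.$$
The two outer expressions are smooth and gauge-invariant, so they agree everywhere. By (3), the integrand of (4) is therefore
$$2F(1-e^u)+2|D\phi|^2=2F+\Delta e^u.$$
The last term integrates to zero. So $\mathcal S(A)=2\pi^2N$, and self-duality gives $Q(A)=N$.

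### Step 4. Smoothness across $r=0$

Choose $\varepsilon>0$ such that $\phi\neq0$ for $0\le r\le2\varepsilon$. Choose a smooth $\chi:[0,\infty)\to[0,2\varepsilon]$ with $\chi(r)=r$ for $r\le\varepsilon$. Apply the smooth periodic gauge transformation
$$\gamma(r,t)=(i|\phi|/\phi)(\chi(r),t)$$
on all of $\mathcal M$. Then (13) holds for $r\le\varepsilon$.

Use normal coordinates $y=rn$ on $\mathbb H^3$, and put $Y=rq=\sum y_je_j$. Since $Y\,dY+r\,dr=r^2q\,dq$, formula (1) becomes, for $r\le\varepsilon$,
$$-2A=Y\Big(\frac{u_r}{2r}\,dt-\frac{u_t}{2r^2}\,r\,dr\Big)+\frac{1-e^{u/2}}{r^2}\,\big(Y\,dY+r\,dr\big).$$
By (12), the three fractions are real-analytic functions of $(r^2,t)$. Since $r^2=|y|^2$ and $r\,dr=y\cdot dy$, the connection $A$ is smooth on all of $M$. It is self-dual at $r=0$ by continuity.

### Step 5. The parameters are effective

By (2), the norm of the component of $F_A$ tangent to the spheres determines $(1-|\phi|^2)^2$. This norm is gauge-invariant. Since $\mathcal M$ is connected, it determines the real-analytic function $1-|\phi|^2=\Xi^2F$ up to one global sign, and positivity of the flux fixes that sign. So the gauge class of $A$ determines $|\phi|$, and hence the $p_j$ with their multiplicities. ∎

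## 4. Uniqueness and the limit at infinity

This section is not needed for the theorem. The boundary value problem studied in [8] is
$$\Delta u=\frac2{\Xi^2}(e^u-1)+4\pi\sum_j\delta_{p_j},\qquad u\to0\ \text{ as }r\to0.\tag{14}$$
Here $u$ is bounded outside a neighbourhood of the $p_j$, and is $C^2$ once its logarithmic singularities are subtracted. The introduction of [8] leaves open whether the solution is unique and whether it has a limit at infinity.

**Proposition.** *The function $u$ of §3 is the only solution of (14). As $r\to\infty$ it tends uniformly to the finite, strictly negative constant $2\sum_j\log|b_j|$. The Blaschke product $B$ is determined by the $p_j$ and depends continuously on them.*

**Proof.** By (3) and (10)–(12), $u$ solves (14) and has the stated limit. If $\tilde u$ is another solution, then $v=\tilde u-u$ is bounded and $C^2$, and
$$\Delta(v^2)\ge2v\,\Delta v=4\,\Xi^{-2}(\tilde u-u)(e^{\tilde u}-e^u)\ge0.$$
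So $E(r)=\int v^2\,dt$ is convex and bounded on $(0,\infty)$, hence nonincreasing. Since $E\ge0$ and $E(0+)=0$, we get $v=0$.

Suppose $B$ and $\tilde B$ both satisfy the lemma for the given points. They yield the same $u$, so by (9) the maps $f$ and $\tilde f$ pull back the Poincaré metric to the same metric. Hence $\tilde f=\tau\circ f$ for an automorphism $\tau$ of $\mathbb D$, first locally and then everywhere by the identity theorem. Letting $r\to\infty$ gives $\tau(0)=0$. So $B$ and $\tilde B$ have the same zeros, and $B=\tilde B$.

Finally, let $w^{(n)}\to w$ in $(\mathbb D\setminus\{0\})^N$. Every limit point $b\in\overline{\mathbb D}^N$ of the corresponding $b^{(n)}$ satisfies $[T_b]=[P_w]$. By (6) it lies in $\mathbb D^N$, so up to order it is the unique solution for $w$. This proves continuity. ∎

## Appendix. The reduction formulas

We have $e_1e_2=e_3$ and its cyclic permutations, and
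$$q^2=-1,\qquad q\,dq=-dq\,q,\qquad dq\wedge dq=2q\,\omega.$$
It follows that $A_0=-\frac12q\,dq$ satisfies $d_{A_0}q=0$, $d_{A_0}(dq)=0$ and $F_{A_0}=-\frac12q\,\omega$. For $\eta=A-A_0=-\frac12(qa+\hat\phi\,dq)$ we get
$$d_{A_0}\eta=-\tfrac12\big(q\,da+\widehat{d\phi}\wedge dq\big),\qquad \eta\wedge\eta=\tfrac12\,q\hat\phi\,a\wedge dq+\tfrac12|\phi|^2q\,\omega.$$
Adding $F_{A_0}$, $d_{A_0}\eta$ and $\eta\wedge\eta$ gives (2).

Since $*(dt\wedge dr)=\Xi^2\omega$, the sum of the first two terms of (2) is self-dual when $\Xi^2F=1-|\phi|^2$. If $D_r\phi=-iD_t\phi$, the third term is $\widehat{D_t\phi}\,(dt+q\,dr)\wedge dq$. By rotational symmetry we may take $q=e_3$ and $dq=e_1\theta^1+e_2\theta^2$, where $\theta^1,\theta^2$ is an oriented orthonormal coframe of $S^2$. Then
$$(dt+q\,dr)\wedge dq=e_1(dt\wedge\theta^1+\theta^2\wedge dr)+e_2(dt\wedge\theta^2+dr\wedge\theta^1),$$
which is self-dual. Taking the squared norm of (2), using $-\operatorname{Tr}(e_je_k)=2\delta_{jk}$, and integrating over $S^2$ gives (4).
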